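\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
\def\cT{\mathcal{T}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\Lt{\otimes^{\mathbf L}}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A note on counting enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the triangulated category of finite dimensional vector spaces over a graded field containing $k$ has one, two or infinitely many $k$-linear enhancements, and we determine when each case occurs. We also classify the enhancements of finite triangulated categories over an arbitrary field in terms of hereditary algebras. These enhancements are always unique if and only if the field is perfect.
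\end{abstract}
\maketitle

In answer to \cite[Question 3.13]{CS}, Rizzardo and Van den Bergh \cite{RVdB} found a triangulated category with at least two enhancements linear over a given field $k$. It is the category of finite dimensional graded vector spaces over $k(x_1,\dots,x_{n+1})[t^{\pm1}]$, where $t$ has even degree $n>0$.\footnote{An earlier example was proposed by Kajiura \cite{Kajiura}; see the comments on it in \cite{RVdB}. Examples with a $t$-structure are constructed in \cite{RSV}. Over $\ZZ$, Bay{\i}nd{\i}r and Land \cite{BL} obtain infinitely many enhancements of the category of graded vector spaces over $\FF_p[t^{\pm1}]$ by adjoining roots of $t$. Our construction in the inseparable case is in a similar spirit.} In the opposite direction, Muro \cite{Muro} proved that enhancements are unique over a \emph{perfect} field if the category is \emph{finite}, i.e.\ $\Hom$-finite and idempotent complete with finitely many indecomposables. These results suggest the following problem.

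\begin{question}
Which semisimple $k$-linear triangulated categories have a unique $k$-linear enhancement, and how many do the others have? What are the enhancements of a finite triangulated category if $k$ is not perfect?
\end{question}

For a graded\footnote{Gradings are cohomological and the Koszul sign rule is in force, also in the definition of the centre. We write $\HH^i(F)^j$ for the part of internal degree $j$ of the $i$'th Hochschild cohomology of $F$ over $k$.} $k$-algebra $F$, let $\cT(F)$ be the category of finitely generated graded projective right $F$-modules, with its shift functor. An \emph{enhancement} of $\cT(F)$ is a pretriangulated $k$-linear dg-category whose homotopy category is $k$-linearly equivalent to $\cT(F)$, compatibly with the shift. Enhancements are counted up to quasi-equivalence.

A semisimple triangulated category is a direct sum of categories $\cT(F)$ with $F$ a graded division algebra. These have only one triangulation, so for them our notion of enhancement is the usual one.

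\begin{theorem}\label{thm:count}
Let $F$ be a graded division algebra over $k$ such that $F^0$ is finite over its centre, and let $Z$ be the centre of $F$. If $Z=Z^0$ then $\cT(F)$ has a unique enhancement. Otherwise write $Z=K[s^{\pm1}]$ with $K=Z^0$ and $|s|=-n<0$, and put $\nu=\dim_K\Omega_{K/k}$.
\begin{enumerate}
\item If $K/k$ is separable and $\nu\le n$, then $\cT(F)$ has a unique enhancement.
\item If $K/k$ is separable and $\nu=n+1$, then $\cT(F)$ has at least two enhancements, and exactly two if $F=Z$.
\item In all other cases $\cT(F)$ has infinitely many enhancements.
\end{enumerate}
\end{theorem}

No finiteness is assumed for $K/k$. In characteristic zero $\nu$ is the transcendence degree.

\begin{example}\label{ex:one}
The category of \cite{RVdB} has exactly two enhancements. With fewer variables $x_i$ there is only one, and with more there are infinitely many.

If $k$ has characteristic $p$ and $a\in k\setminus k^p$, then the category of finite dimensional $k(a^{1/p})$-vector spaces, with the identity as shift, is finite and has infinitely many enhancements. So Muro's uniqueness theorem holds over $k$ if and only if $k$ is perfect.
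\end{example}

For finite categories we can describe all the enhancements. As a category with shift, a finite triangulated category has the form $\cT(F)$ with
\[
F=\Lambda[t^{\pm1};\sigma],\qquad |t|=-n,
\]
where $n=1$, $\Lambda$ is a basic finite dimensional self-injective algebra and $\sigma\in\Aut_k(\Lambda)$ (see \cite{Muro}). If the category is semisimple and indecomposable, we may instead take $\Lambda$ to be a division algebra and allow any $n\ge1$. Blocks of $\Lambda$ which are separable $k$-algebras give direct factors whose enhancement is unique by Theorem \ref{thm:count}. We therefore assume that there are no such blocks. Equivalently, the bimodule $L=\Lambda t$, placed in degree zero, has no projective summands. Let
\begin{equation}\label{eq:M}
0\to L\to J^0\to\cdots\to J^{n-1}\to M\to0
\end{equation}
be the beginning of its minimal injective resolution over the self-injective algebra $\Lambda^e=\Lambda\otimes_k\Lambda^\circ$.

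A \emph{hereditary cover} of type $(\Lambda,M)$ is a $k$-algebra $V$ with an ideal $I$ such that $V$ is $I$-adically complete, $(V/I,I/I^2)\cong(\Lambda,M)$, and $\rad V$ is a projective right $V$-module.

\begin{theorem}\label{thm:finite}
Let $F$ and $M$ be as above, where either $n=1$ or $\Lambda$ is a division algebra. The enhancements of $\cT(F)$ are in bijection with the isomorphism classes of hereditary covers $(V,I)$ of type $(\Lambda,M)$.\footnote{As in \cite{Muro}, the shift is prescribed but the triangulation is not. If $k$ is perfect then $V$ is a completed tensor algebra and $I/I^2$ is stably the second syzygy of the bimodule $\Lambda$. This recovers Muro's condition that $L$ be stably the third syzygy.}
\end{theorem}

\begin{example}\label{ex:two}
Let $K=k[x]/(f)$ with $f$ irreducible and inseparable, and let $F=K[t^{\pm1}]$ with $n$ even. The block of $K^e$ containing $K$ is $K[w]/(w^q)$ with $q>1$, so $M=K$. Hence the enhancements of $\cT(F)$ correspond to the complete, possibly noncommutative, discrete valuation $k$-algebras with associated graded algebra $K[z]$.\footnote{A forerunner of this statement is the theorem of Dwyer, Greenlees and Iyengar \cite{DGI} that dg-rings whose cohomology is an exterior $\FF_p$-algebra on a generator of degree one correspond to complete discrete valuation rings with residue field $\FF_p$.} Among these are $K[[z]]$, the completions at $z=0$ of the curves $f(x)=z^e$, and the ring of pseudodifferential operators $K[[\partial_x^{-1}]]$.
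\end{example}

Both proofs start from the reduction used in \cite{RVdB,Muro}. The object $F$ of $\cT(F)$ is intrinsic up to shift, being either an indecomposable or the sum of all the indecomposables. Taking its endomorphism dg-algebra identifies enhancements with quasi-isomorphism classes of dg-algebras $A$ such that $H^*(A)\cong F$ and
\begin{equation}\label{eq:proj}
\text{every perfect $A$-module has projective cohomology.}
\end{equation}
The inverse is $A\mapsto\Perf(A)$. If $F$ is a graded division algebra then \eqref{eq:proj} is automatic.

\begin{proof}[Proof of Theorem \ref{thm:count}]
We have to count the minimal $A_\infty$-structures on the algebra $F$ up to $A_\infty$-isomorphism. We use two standard facts \cite[\S B.4]{Lefevre}.
\begin{itemize}
\item[(O1)] If $m_2,\dots,m_{i-1}$ satisfy the $A_\infty$-relations in arities $\le i$, the obstruction to finding $m_i$ lies in $\HH^{i+1}(F)^{2-i}$.
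\item[(O2)] If two structures agree in arities $<i$, then $m_i-m'_i$ is a cocycle. If its class in $\HH^i(F)^{2-i}$ vanishes, an isomorphism with components $f_1=\mathrm{id}$ and $f_{i-1}$ makes them agree in arity $i$ as well.
\end{itemize}

\emph{Step 1: the centre.} The case $F=F^0$ is trivial, so let $F=D[t^{\pm1};\sigma]$ with $D=F^0$. Suppose $\sigma$ has infinite order on the centre of $D$. For $j\ne0$ choose a central $a\in D$ with $\sigma^j(a)\ne a$. Then $a\otimes1-1\otimes a$ acts by zero on $D$ and invertibly on $Dt^j$, so $\HH^*(D,Dt^j)=0$. Consider the exact sequence
\[
0\to F\otimes_DF\to F\otimes_DF\to F\to0,\qquad 1\otimes1\mapsto t\otimes t^{-1}-1\otimes1 .
\]
It shows that $\HH^*(F)$ lives in internal degree zero. Hence $Z=Z^0$, and uniqueness follows from (O2).

Suppose instead that this order is $r<\infty$. By the Skolem--Noether theorem some non-zero $s_0\in Dt^r$ commutes with $D$. The square of $\prod_{i=0}^{r-1}t^is_0t^{-i}$ is then central. So $Z\ne Z^0$ and $F$ is finite over $Z$. We assume this from now on, and we use Lemma \ref{lem:HH} below to identify $\HH^*(F)$ with $\HH^*(Z)$. Put $\theta=s\,d/ds$. Note that $n$ can be odd only in characteristic two.

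\emph{Step 2: $K/k$ separable.} The group $\HH^i(F)^j$ vanishes unless $n\mid j$ and $i\le\nu+1$. If $\nu\le n$, it follows that $\HH^i(F)^{2-i}=0$ for $i\ge3$. This proves (1).

If $\nu\le n+2$ then $\HH^{i+1}(F)^{2-i}=0$ for $i>n+2$. So by (O1) every $\eta\in\HH^{n+2}(F)^{-n}$ is the class of $m_{n+2}$ in a structure with $m_3=\dots=m_{n+1}=0$. This is the construction of \cite{RVdB}. By Lemma \ref{lem:inv}, the $\Aut_k(F)$-orbit of $\eta$ is an invariant of the structure.

Let $\nu=n+1$. Then $\HH^{n+2}(F)^{-n}$ is one-dimensional over $K$, and by (O2) the class $\eta$ determines the structure. If $F=Z$, the automorphism $s\mapsto\lambda s$ multiplies $\eta$ by $\lambda\in K^*$, so there are two orbits. This proves (2).

\emph{Step 3: $K/k$ separable and $\nu\ge n+2$.} Choose elements of $K$ whose differentials form a basis of $\Omega_{K/k}$, and let $k'$ be generated over $k$ by all but $n+2$ of them. Recall that $K/k$ is separable if and only if the map of absolute differentials $\Omega_k\otimes_kK\to\Omega_K$ is injective \cite[\S26]{Matsumura}. Since $\Omega_{k'/k}\otimes_{k'}K\to\Omega_{K/k}$ is injective, it follows that $K/k'$ is separable.

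By Step 2, every class in $\HH^{n+2}_{k'}(F)^{-n}$ comes from a $k'$-linear, hence $k$-linear, $A_\infty$-structure. By Lemma \ref{lem:inv} it suffices to find infinitely many such classes which, as polyvector fields on $Z$ over $k$, are inequivalent under $\Aut_k(Z)$.

Assume first that $n+2=2r$, and call the remaining elements $x_1,y_1,\dots,x_r,y_r$. For a polynomial $g$ in $x=x_1$ and $y=y_1$ over the prime field put
\[
\alpha=\sum_iy_i\,dx_i+dg\in\Omega_{K/k'}.
\]
Extend each $X\in\Der_{k'}(K)$ to a derivation $\nabla_X$ of $Z$ by $\nabla_X(s)=\alpha(X)s$. Let $H$ be the $K$-vector space of these derivations, and put
\[
\eta_g=s\,\nabla_{\partial/\partial x_1}\wedge\nabla_{\partial/\partial y_1}\wedge\dots\wedge\nabla_{\partial/\partial x_r}\wedge\nabla_{\partial/\partial y_r}.
\]
We extract a derivation of $K$ from $\eta_g$. Being decomposable, $\eta_g$ determines $H$. The derivation $\theta$ is fixed by $\Aut_k(Z)$, and
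\[
[\nabla_X,\nabla_Y]\equiv d\alpha(X,Y)\,\theta\pmod H .
\]
So $\eta_g$ determines the symplectic form $\omega=d\alpha=\sum_i dy_i\wedge dx_i$ on $H$. Pairing $\eta_g$ with the Pfaffian of $\omega$ gives $\pm s$, and hence the linear form $\alpha$. Thus $\eta_g$ determines the derivation $\xi$ of $K$ for which $\omega(\xi,-)=\alpha$. It kills $k'$ and satisfies
\[
\xi(x)=-g_y,\qquad\xi(y)=y+g_x,\qquad\xi(x_i)=0,\qquad\xi(y_i)=y_i\quad(i>1).
\]
It remains to see that infinitely many conjugacy classes of $\xi$ occur.

In characteristic zero take $g=(cx^2+y^2)/2$ with $c\in\ZZ$. Then $\xi$ is a diagonalizable linear vector field, whose eigenvalues on the span of $x,y$ are the roots of $T^2-T+c$. We claim that the set of eigenvalues in $\overline\QQ$ of $\xi$ acting on $\overline K$ is $\QQ(\sqrt{1-4c})$. All these numbers occur, on roots of Laurent monomials in the eigencoordinates.

Conversely, let $\xi(f)=\lambda f$ with $f\in\overline K^*$. The norm of $f$ to $\overline{k'}(x_1,\dots,y_r)$ has eigenvalue $l\lambda$ for some integer $l>0$. Writing the norm as a quotient of polynomials in the eigencoordinates and comparing leading monomials gives $l\lambda\in\QQ(\sqrt{1-4c})$. So this field is an invariant of $\xi$, and infinitely many such fields occur.

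In characteristic $p$ take $g=h^{q+1}$, where $h=xy$ and $q>1$ is a power of $p$. Then $\xi(x)=-h^qx$ and $\xi(y)=(1+h^q)y$, and $h^q$ is killed by every derivation. Hence
\[
\zeta:=\xi^p-\xi=c\,(y\partial_y-x\partial_x),\qquad\zeta^p=c^{p-1}\zeta,\qquad\text{where }c=(h^p-h)^q.
\]
So $\xi$ determines $c^{p-1}$. This is a $q$'th power in $K$. It is not a $pq$'th power, since $(h^p-h)^{p-1}$ has non-zero differential. Thus $q$ is an invariant.

Finally let $n+2=2r+1$, so that $p=2$. There is one more coordinate $z$, and we use $\eta_g\wedge z\,\partial/\partial z$. Now $\omega$ has kernel $K\,\partial/\partial z$, and contraction with the Pfaffian of the non-degenerate quotient gives $\rho=sz\,\partial/\partial z$. Since $\rho^2=s\rho$, we again recover $s$ and $\alpha$. This determines $\xi$ modulo $\partial/\partial z$, and so determines its restriction to the subfield of $K$ killed by $\partial/\partial z$. That restriction determines $c^{p-1}$, and hence $q$, as before.

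\emph{Step 4: $K/k$ inseparable.} Let $p$ be the characteristic. Some derivation $k\to K$ does not extend to $K$. It defines a ring homomorphism $k\to K[\pi]/(\pi^2)$. This lifts to $k\to O:=K[[\pi]]$, because $k$ is formally smooth over $\FF_p$ \cite[\S26]{Matsumura}. We view $O$ as a $k$-algebra through this lift. Then $O/(\pi^2)\to K$ has no $k$-algebra section.

Let $C$ be the algebra generated over $O[u]$, $|u|=2$, by elements $E,E'$ of degrees $1,-1$, with relations and differential
\[
E^2=E'^2=0,\qquad EE'+E'E=1,\qquad d=[uE'+\pi E,-].
\]
We have $dE=u$ and $dE'=\pi$. So as a complex $C$ is the Koszul complex of $(u,\pi)$, and $H^*(C)=K$. Let $\bar u\in\HH^2(C)=\HH^2(K)$ be the class of the central cocycle $u$. Taking the Hochschild coboundary of the $0$-cochain $u^jE$ shows that the derivation $u^j[E,-]$ has class $\pm\bar u^{j+1}$.

The first order deformation $d+\varepsilon[E,-]$ of $C$ has cohomology
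\[
O[\varepsilon]/(\varepsilon^2,\pi+\varepsilon)=O/(\pi^2).
\]
So $\pm\bar u$ is the class of this non-split extension. By Lemma \ref{lem:nil}, all powers of $\bar u$ are non-zero.

Now form $C\otimes_KF$, using the constants $K\subset O$. It is a dg-algebra over $O$, hence over $k$, and it is bigraded by the degrees in the two factors. Its cohomology is the $k$-algebra $F$, placed in $C$-degree zero. Let $e>0$ be prime to $p$, put $N=ne$, and define a derivation of bidegree $(N+1,-N)$ by
\[
\delta=\begin{cases}u^{N/2}s^e\,[E,-]&\text{if $N$ is even},\\ u^{(N+1)/2}s^e\,\theta&\text{if $N$ is odd}.\end{cases}
\]
In the second case $p=2$, and we extend $\theta$ to the factor $F$ by $\theta(a)=|a|\,a$. Then $\theta^2=\theta$ and $\theta(s^e)=s^e$. In both cases $[d,\delta]=0$ and $\delta^2=0$. Let $A_e$ be the completion of $C\otimes_KF$ with respect to the $C$-degree, with differential $d+\delta$.

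Choose a bihomogeneous $k$-linear contraction of $(C\otimes_KF,d)$ onto $F$. Homological perturbation gives an $A_\infty$-structure on $F$ which is quasi-isomorphic to $A_e$. A term of $m_i$ in which $\delta$ occurs $l$ times has $C$-degree $2-i+lN$, so it vanishes unless $i=lN+2$. Hence $m_1=0$, $m_2$ is the given product, and $m_i=0$ for $2<i<N+2$. Moreover $m_{N+2}$ is the term of first order in $\delta$, so its Hochschild class is that of $\delta$.

We compute this class by restricting to $C\otimes_KZ=C\otimes_kk[s^{\pm1}]$. It equals $\pm\bar u^{N/2+1}s^e$ or $\bar u^{(N+1)/2}s^e\theta$, and so is non-zero by Lemma \ref{lem:HH}. By Lemma \ref{lem:inv}, $A_e$ is not quasi-isomorphic to $A_{e'}$ for any $e'>e$. This completes the proof of (3).
\end{proof}

For Theorem \ref{thm:finite} we use filtered models in the sense of Halperin and Stasheff \cite{HS}. The weighted and filtered dg-algebras below live in degrees $\le0$.

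A \emph{weighted} dg-algebra has an extra grading $P=\bigoplus_{j\ge0}P_j$ preserved by $d$. It is \emph{free} if the underlying algebra is free on bihomogeneous generators. Two morphisms $\iota,\iota'$ are \emph{homotopic} if $\iota'-\iota=dH+Hd$ for an $(\iota',\iota)$-derivation $H$ of degree $-1$ and weight zero. Morphisms from a free algebra lift along surjective quasi-isomorphisms, uniquely up to homotopy.

A \emph{filtered} dg-algebra has a descending multiplicative filtration by subcomplexes, indexed by $j\ge0$ and complete in each degree. A \emph{deformation} of a free $P$ is a differential $\delta$ on the degreewise completion $\hat P$ which makes it a filtered dg-algebra with associated graded $P$. Let $\Def(P)$ be the set of deformations modulo filtered automorphisms inducing the identity on $P$.

Given a morphism $P\to G$, we write $\Der(P,G)_j$ for the complex of derivations along it which raise the weight by $j$. A map of complexes is \emph{tight} if its cone has cohomology in negative degrees only.

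\begin{proof}[Proof of Theorem \ref{thm:finite}]
The sequence \eqref{eq:M} splits on either side, so $M$ is left and right projective. It defines a morphism $\mu\colon M\to L[n]$ in $D(\Lambda^e)$, whose cone is the complex $J^0\to\dots\to J^{n-1}$ in degrees $-n,\dots,-1$.

Choose a free resolution $R\to\Lambda$ of weight zero. Choose semifree $R$-bimodule resolutions $\tilde M\to M$ and $\tilde L\to L[n]$, in degrees $\le0$ and $\le-n$ respectively. Giving $\tilde M$ and $\tilde L$ weight one, we obtain free resolutions of tensor algebras
\[
P=T_R(\tilde M)\to G:=T_\Lambda(M),\qquad Q=T_R(\tilde L)\to G':=T_\Lambda(L[n])=F^{\le0}.
\]
A bimodule map $\tilde M\to\tilde L$ representing $\mu$ induces a morphism $\iota\colon P\to Q$.

\emph{Step 1: the meaning of $\Def(P)$ and $\Def(Q)$.} Let $V$ be $I$-adically complete and equipped with a \emph{marking} $G\cong\gr_IV$. By Lemma \ref{lem:lift}(1) there is a unique $\delta\in\Def(P)$ such that $P\to\gr_IV$ lifts to a filtered morphism $(\hat P,\delta)\to V$. The lift is a quasi-isomorphism.

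Conversely, the cohomology of any $(\hat P,\delta)$ is a complete filtered algebra $V$ in degree zero with $\gr V=G$. Its filtration is adic, as $M$ is finite dimensional. So $\Def(P)$ is the set of isomorphism classes of marked pairs $(V,I)$.

Next let $B$ be a dg-algebra in degrees $\le0$ with a marking $G'\cong H^*(B)$. Filter it by the truncations $\tau_{\le-nj}B$. The map $\gr B\to H^*(B)$ is a surjective quasi-isomorphism, so we get a quasi-isomorphism $Q\to\gr B$, unique up to homotopy. Lemma \ref{lem:lift}(1,3) now gives a well defined $\epsilon\in\Def(Q)$ with $(\hat Q,\epsilon)\simeq B$.

Conversely, $Q_j$ lies in degrees $\le-nj$. So for any deformation $\epsilon$, the weight filtration of $(\hat Q,\epsilon)$ is contained in the filtration by truncations, and the cohomology is $G'$. Thus $\Def(Q)$ is the set of quasi-isomorphism classes of marked dg-algebras $B$.

\emph{Step 2: comparison.} We claim that for $j>0$ both maps
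\[
\Der(P,P)_j\xrightarrow{\ \iota_*\ }\Der(P,Q)_j\xleftarrow{\ \iota^*\ }\Der(Q,Q)_j
\]
are tight. Restriction to $R$ gives an exact sequence
\[
0\to\Hom_{R^e}(\tilde M,Q_{j+1})\to\Der(P,Q)_j\to\Der(R,Q_j)\to0,
\]
and similarly for the other two complexes. Hence the cone of $\iota^*$ is
\[
\RHom_{\Lambda^e}\bigl(\cone(\mu)[-1],\,L^{\otimes(j+1)}[n(j+1)]\bigr),
\]
which lives in degrees $<-nj$.

Put $W_j=\cone(\mu^{\otimes j})$. The cone of $\iota_*$ is an extension of $\Der(R,W_j)$ by $\RHom_{\Lambda^e}(M,W_{j+1})$. Moreover $\Der(R,W_j)$ is the cone of $\RHom_{\Lambda^e}(\Lambda,W_j)\to W_j$. Now $W_j$ is an iterated extension of the complexes $M^{\otimes a}\otimes_\Lambda\cone(\mu)\otimes_\Lambda L[n]^{\otimes b}$ with $a+b=j-1$. Each of these is a bounded complex of projective, hence injective, bimodules in negative degrees. So all the complexes just mentioned have cohomology in negative degrees only, and the claim follows.

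For a morphism $\kappa$ of free algebras such that $\kappa_*$ is tight in positive weights, write $\kappa^\sharp$ for the map in the opposite direction on $\Def(-)$ given by Lemma \ref{lem:lift}(1). By the claim and Lemma \ref{lem:lift}(2), the map $\iota^\sharp\colon\Def(Q)\to\Def(P)$ is a bijection.

\emph{Step 3: forgetting the markings.} A weighted automorphism $\alpha$ of $G$ is a pair $(f,a)$, with $f\in\Aut_k(\Lambda)$ and $a\colon M\cong{}_fM_f$. An automorphism $\beta$ of $G'$ is a pair $(f,b)$ with $b\colon L\cong{}_fL_f$. Call $\alpha$ and $\beta$ \emph{compatible} if they have the same $f$ and $b[n]\circ\mu={}_f\mu_f\circ a$.

Since $L$ has no projective summands, \eqref{eq:M} is also the beginning of a minimal projective resolution of $M$. By uniqueness of minimal resolutions, every $\alpha$ is compatible with some $\beta$, and conversely.

Let $\alpha,\beta$ be compatible. Lift $f$ to $R$, and then lift $a,b$ to $\tilde M,\tilde L$. This gives quasi-isomorphisms $\tilde\alpha\colon P\to P$ and $\tilde\beta\colon Q\to Q$. The maps $\tilde\alpha^\sharp$ and $\tilde\beta^\sharp$ change the markings by $\alpha$ and $\beta$. The morphisms $\iota\tilde\alpha$ and $\tilde\beta\iota$ agree on $R$ and restrict to homotopic bimodule maps on $\tilde M$, so they are homotopic. Lemma \ref{lem:lift}(1,3) gives $\tilde\alpha^\sharp\iota^\sharp=\iota^\sharp\tilde\beta^\sharp$. Hence $\iota^\sharp$ induces a bijection between unmarked dg-algebras $B$ and unmarked pairs $(V,I)$.

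Derived localization at an Ore set of cohomology classes induces the Ore localization on cohomology \cite[\S5]{BCL}. So $A\mapsto B=\tau_{\le0}A$ and $B\mapsto A=B[t^{-1}]$ are inverse to each other up to quasi-isomorphism. We have therefore obtained a bijection
\begin{equation}\label{eq:bij}
\{A\mid H^*(A)\cong F\}/{\simeq}\ \longleftrightarrow\ \{(V,I)\text{ complete}\mid\gr_IV\cong T_\Lambda(M)\}/{\cong}.
\end{equation}

\emph{Step 4: heredity.} If $(V,I)$ is a hereditary cover, then $\Lambda$ has projective dimension $\le1$ over $V$. So $I$ is right projective and $\gr_IV\cong T_\Lambda(M)$. Thus every hereditary cover occurs in \eqref{eq:bij}.

Conversely, let $(V,I)$ be as in \eqref{eq:bij}. Then $V$ is semiperfect. Lift the right $\Lambda$-module $M$ to a finitely generated projective $V$-module mapping to $I$. This map is bijective on associated gradeds, hence bijective. So $I$ is finitely generated projective on the right, and likewise on the left. If $\Lambda$ is a division algebra then $I=\rad V$, condition \eqref{eq:proj} is automatic, and we are done.

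Assume therefore that $n=1$, and let $A$, $B$ and $V$ correspond to each other. Let $X$ range over the finite dimensional right $\Lambda$-modules. We show that the following are equivalent:
\begin{itemize}
\item[(a)] $\rad V$ is right projective;
\item[(b)] every $X\Lt_V\Lambda$ is perfect over $\Lambda$;
\item[(c)] every $X\Lt_B\Lambda$ is perfect over $\Lambda$;
\item[(d)] $A$ satisfies \eqref{eq:proj}.
\end{itemize}

As $\Lambda$ is perfect over $V$, the module $X$ has a minimal resolution $U$ by finitely generated projective $V$-modules. If (a) holds then $U$ has length $\le1$, which gives (b). If (b) holds then the minimal complex $U\otimes_V\Lambda$ is bounded. It has non-zero homology at its leftmost term, because $\Lambda$ is self-injective. Since $\Tor_i^V(X,\Lambda)=0$ for $i>1$, the length of $U$ is $\le1$. Taking $X=V/\rad V$ gives (a).

For (b)$\Leftrightarrow$(c), compute the two tensor products by the two-sided bar complexes of $(\hat P,\delta)$ and $(\hat Q,\epsilon)$, filtered by weight. The pieces of weight zero and one are $X$ and $X\otimes_\Lambda M[1]$ in the first case, and $X$ and $X\otimes_\Lambda L[2]$ in the second. Dividing out the weights $\ge2$ changes neither cohomology. For $\hat P$ this holds because $\Tor^V_*(X,\Lambda)$ consists of $X$ and $X\otimes_\Lambda I/I^2$. For $\hat Q$ it holds because the higher pieces are acyclic and the filtration is finite in each degree. Hence a lift of $\iota$ induces a map $X\Lt_V\Lambda\to X\Lt_B\Lambda$ with cone $X\otimes_\Lambda\cone(\mu)[1]$. This cone is perfect.

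For (c)$\Leftrightarrow$(d), let $\phi$ be a morphism between summands of finite sums of copies of $B$. Put $X=\operatorname{coker}H^0(\phi)$ and $Y=\cone(\phi)[-1]$. Every $X$ arises in this way, and there is a triangle
\[
\tau_{\le0}Y\to Y\to X[-1]\to .
\]
By the five lemma $H^*(\tau_{\le0}Y)=H^0(Y)\otimes_\Lambda G'$, and hence $(\tau_{\le0}Y)\Lt_B\Lambda\simeq H^0(Y)$. As $Y$ is perfect and $\Lambda$ is self-injective, $X\Lt_B\Lambda$ is perfect if and only if $H^0(Y)$ is projective. This holds if and only if $H^*(Y\Lt_BA)=H^0(Y)\otimes_\Lambda F$ is projective.

The perfect $A$-modules with projective cohomology are the summands of finite sums of copies of $A$. Every morphism between them has the form $\phi\Lt_BA$. So (c) says that these modules are closed under cones, which is equivalent to (d).
\end{proof}

\begin{remark}
For $K/k$ separable and $\nu\le2n$, the argument in Step 2 of the proof of Theorem \ref{thm:count} identifies the enhancements with the $\Aut_k(F)$-orbits on $\HH^{n+2}(Z)^{-n}$. This covers case (2) when $F\ne Z$. The ground field matters: for $k=\FF_p(a)$, the enhancements of the finite category in Example \ref{ex:one} all become equivalent over $\FF_p$, by Theorem \ref{thm:count}(1).

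We have not treated division algebras which are infinite over their centre. For finite categories which are not semisimple, Theorem \ref{thm:finite} describes the enhancements but gives no numerical criterion for uniqueness.
\end{remark}

It remains to prove the four lemmas quoted above. In the first two, $F$ is a graded division algebra which is finite over its centre $Z=K[s^{\pm1}]$, with $|s|=-n$.

\begin{lemma}\label{lem:HH}
\begin{enumerate}
\item The restriction map $\HH^*(F)\to\HH^*(Z,F)=\HH^*(Z)\otimes_ZF$ identifies $\HH^*(F)$ with $\HH^*(Z)$. The derivation $\theta$ extends to a degree zero derivation of $F$, and $[\theta,-]$ is multiplication by $e$ on $\HH^*(F)^{-ne}$.
\item $\HH^*(Z)=\HH^*(K)\otimes_k\bigl(k[s^{\pm1}]\oplus k[s^{\pm1}]\theta\bigr)$.
\item If $K/k$ is separable, antisymmetrization identifies $\HH^i(Z)$ with the graded $Z$-dual of $\Omega^i_{Z/k}$. In particular it vanishes for $i>\nu+1$.
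\end{enumerate}
\end{lemma}

\begin{proof}
By the graded density theorem $S:=F\otimes_ZF^\circ\cong\End_Z(F)$, so $F$ is a projective $S$-module. Since $F^e$ is free over $Z^e$, it follows that
\[
\HH^*(F)=\Hom_S\bigl(F,\HH^*(Z,F)\bigr)=\HH^*(Z)\otimes_Z\Hom_S(F,F)=\HH^*(Z).
\]
In Hochschild degree one this shows that $\theta$ extends. Restriction commutes with $[\theta,-]$, and on cochains of $Z$ of degree $-ne$ this operator is multiplication by $e$. This proves (1).

Part (2) is the K\"unneth formula \cite[Lemma 2]{RVdB}, which applies because $k[s^{\pm1}]^e$ is noetherian.

In (3), $Z$ is a filtered colimit of smooth $k$-algebras, so $\HH_i(Z)=\Omega^i_{Z/k}$ by the Hochschild--Kostant--Rosenberg theorem. As $Z$ is a graded field, $\HH^i(Z)$ is the graded $Z$-dual of $\HH_i(Z)$.
\end{proof}

The use of the Euler derivation in the next lemma is familiar from Kaledin's work on formality \cite{Kaledin}.

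\begin{lemma}\label{lem:inv}
Let $r=ne+2$, where $e>0$ is invertible in $k$. Let $m,m'$ be isomorphic minimal $A_\infty$-structures on $F$ with $m_i=m_i'=0$ for $2<i<r$. Then the classes of $m_r$ and $m'_r$ lie in the same $\Aut_k(F)$-orbit.
\end{lemma}

\begin{proof}
After transporting $m'$ along an automorphism of $F$, we may assume that the isomorphism $f$ has $f_1=\mathrm{id}$. View $m$, $m'$ and $\theta$ as coderivations of the bar construction, so that $m=f^{-1}m'f$. Write $f^{-1}\theta f=\theta+\theta_2+\cdots$.

The coderivation $[\theta,m']$ vanishes in arities $<r$, so conjugation by $f$ does not change its component of arity $r$. This gives
\[
[\theta,m'_r]=[\theta,m_r]+[\theta_{r-1},m_2].
\]
By Lemma \ref{lem:HH}(1), $e\,m'_r$ and $e\,m_r$ are cohomologous.
\end{proof}

\begin{lemma}\label{lem:nil}
Let $K/k$ be a field extension. The class in $\HH^2(K)$ of a non-split commutative square-zero extension of $K$ by $K$ is not nilpotent.
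\end{lemma}

\begin{proof}
Represent the class by a symmetric normalized cocycle $c$. Since $\HH^2(K)$ is the $K$-dual of $\HH_2(K)$, there is a $2$-cycle $w$ with $\langle c,w\rangle=1$. With the shuffle product, the normalized Hochschild chains form a dg-algebra with divided powers \cite{Cartan}. So every $\gamma_j(w)$ is a cycle. Consider the operator
\[
i_c\colon a_0[a_1|\cdots|a_r]\mapsto a_0\,c(a_1,a_2)[a_3|\cdots|a_r].
\]
It is a derivation of the shuffle product. Indeed, the terms in which the first two letters come from different factors cancel, because $c$ is symmetric.

It follows that $i_c\gamma_j(w)=i_c(w)\gamma_{j-1}(w)$. To see this, note that the identity makes sense in the shuffle algebra of any free module with a symmetric bilinear form. It can thus be checked in the universal case, which is torsion free, and there $\gamma_j(w)=w^j/j!$. Hence $\langle c^j,\gamma_j(w)\rangle=i_c^j\gamma_j(w)=1$ for all $j$.
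\end{proof}

\begin{lemma}\label{lem:lift}
Let $P,Q$ be free weighted dg-algebras and let $B$ be a filtered dg-algebra.
\begin{enumerate}
\item Let $\iota\colon P\to\gr B$ be such that $\iota_*\colon\Der(P,P)_j\to\Der(P,\gr B)_j$ is tight for all $j>0$. This holds in particular if $\iota$ is a quasi-isomorphism. Then there is a unique $\delta\in\Def(P)$ for which $\iota$ lifts to a filtered morphism $(\hat P,\delta)\to B$.
\item Let $\iota\colon P\to Q$ be such that $\iota^*\colon\Der(Q,Q)_j\to\Der(P,Q)_j$ is tight for all $j>0$. Then for every $\delta\in\Def(P)$ there is a unique $\epsilon\in\Def(Q)$ for which $\iota$ lifts to $(\hat P,\delta)\to(\hat Q,\epsilon)$.
\item If $\iota\colon P\to\gr B$ lifts to $(\hat P,\delta)\to B$, then so does every morphism homotopic to $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filtered homomorphisms and derivations on $\hat P$ may be prescribed freely on the generators. Write $\partial$ for the differential in the complexes of derivations. The functor $\Der(P,-)$ preserves quasi-isomorphisms, since it is represented by a semifree bimodule. This justifies the second sentence of (1).

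We first construct homotopies. Let $\varphi\colon(\hat P,\delta)\to B$ be a morphism and let $j\ge0$. For each generator $x$, of weight $w$, let $h(x)\in B$ have degree $|x|-1$ and filtration $\ge w+j$. Define a homomorphism $\varphi'$ and a $(\varphi',\varphi)$-derivation $H$ by
\[
H(x)=h(x),\qquad\varphi'(x)=\varphi(x)+d_Bh(x)+H(\delta x).
\]
This is a valid recursion, as $\delta x$ involves only generators of degree $>|x|$. By the same induction, $\varphi'$ commutes with the differentials and $\varphi'-\varphi=d_BH+H\delta$. For $j=0$ this proves (3). For $j>0$ it changes $\varphi$ by a map which raises the filtration by $j$ and has leading term $\partial h$.

For existence in (1), start with $\delta=d$ and any filtered homomorphism $\varphi$ lifting $\iota$. Suppose that $\delta^2$ and $\psi=d_B\varphi-\varphi\delta$ raise the filtration by $j\ge1$. Let $o$ and $\psi_j$ be their components of weight $j$. Then $\partial o=0$, and the identity $d_B\psi+\psi\delta=-\varphi\delta^2$ gives $\partial\psi_j=-\iota_*o$. By tightness we may write
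\[
o=\partial a,\qquad\psi_j=-\iota_*a+\partial b .
\]
Replace $\delta$ by $\delta-a$, and subtract a lift of $b$ from $\varphi$ on the generators. Now $\delta^2$ and $\psi$ raise the filtration by $j+1$. The process converges by completeness.

For uniqueness, let $(\delta,\varphi)$ and $(\delta',\varphi')$ be two solutions such that $\delta'-\delta$ and $\varphi'-\varphi$ raise the filtration by $j\ge1$. Their components $a,b$ of weight $j$ satisfy $\partial a=0$ and $\partial b=\iota_*a$. By tightness
\[
a=\partial c,\qquad b=\iota_*c+\partial h .
\]
Let $\gamma$ be the automorphism of $\hat P$ sending each generator $x$ to $x+c(x)$. Replace $(\delta,\varphi)$ by $(\gamma^{-1}\delta\gamma,\varphi\gamma)$, and then modify $\varphi$ by the homotopy associated with a lift of $h$. The differences now raise the filtration by $j+1$. The product of the successive automorphisms $\gamma$ converges and conjugates $\delta$ into $\delta'$.

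The proof of (2) is the same, with $\delta$ fixed and $\epsilon$ varying. For existence one puts $\psi=\epsilon\varphi-\varphi\delta$ and uses $\epsilon\psi+\psi\delta=\epsilon^2\varphi$. For uniqueness one replaces $(\epsilon,\varphi)$ by $(\gamma\epsilon\gamma^{-1},\gamma\varphi)$, where $\gamma$ is an automorphism of $\hat Q$.
\end{proof}

\end{document}
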